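# The logical strength of the monadic theory of the rationals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over RCA₀, decidability of the monadic second-order theory of (ℚ,<) is equivalent to the existence of all finite iterates of the hyperjump. Over RCA₀, the true monadic sentences about (ℚ,<) axiomatise exactly Π¹₁-CA₀. Up to continuous reduction, the monadically definable relations on subsets of ℚ are exactly the sets at the finite levels of Selivanovski's C-hierarchy.

## 1. Introduction

The monadic second-order (MSO) theory of (ℚ,<) is decidable. Rabin [Ra] deduced this from his tree theorem, and Shelah [Sh] gave a direct proof. We determine which axioms the result requires.

Our formulas have set variables and the atoms X⊆Y, "X is a singleton", and X<Y (every point of X precedes every point of Y). Element variables are abbreviations. For each fixed d, RCA₀ defines truth in (ℚ,<) for prenex sentences with at most d quantifier blocks. Let **Dec_d** say that some Turing machine decides the truth of these sentences. Fixing the depth is the usual way to state such results in second-order arithmetic [KM, KMPS].

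Let HJ(X) be the complete Σ¹₁(X) set. The theory **Π¹₁-CA₀′** is RCA₀ plus "for all X and n, the sequence X, HJ(X), …, HJⁿ(X) exists" [PY].

In Cantor space, let 𝒞₀ be the clopen sets. Let 𝒞ₙ₊₁ consist of the sets obtained from 𝒞ₙ by the Suslin operation, together with their complements. These are the finite levels of the C-hierarchy, which classically does not collapse.

### Previous results

- For (ℕ,<), decidability is equivalent to Σ⁰₂-induction (Kołodziejczyk, Michalewski, Pradic and Skrzypczak [KMPS]).
- For the binary tree, it is provable in Π¹₃-CA₀ but not in Δ¹₃-CA₀ (Kołodziejczyk and Michalewski [KM]).
- For ℚ, the quantifier collapse of Carton, Colcombet and Puppis [CCP] shows that definable relations are Δ¹₂.
- Pauly, Pradic and Soldà [PPS] showed that two combinatorial tools for ℚ, the shuffle principle and the additive Ramsey theorem, are equivalent to Σ⁰₂-induction. They do not treat decidability.
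- Pradic's thesis [Pr] places decidability for ℚ between Π¹₁-CA₀ and Π¹₂-CA₀. It conjectures that soundness of the decision procedure is equivalent to finite Π¹₁-recursion, and that definable relations lie at finite levels of the C-hierarchy. I report the thesis from memory, and no proof below depends on it.

### New results

**Theorem A.** For every sufficiently large fixed d, RCA₀ proves that Dec_d is equivalent to Π¹₁-CA₀′.

By [PY], Dec_d is therefore equivalent over ACA₀ to Π¹₃-reflection for Π¹₁-CA₀, and to determinacy of all finite differences of open subsets of Baire space. In particular it is unprovable in Π¹₁-CA₀, but follows once Σ¹₂-induction is added.

**Theorem B.** RCA₀ plus the true MSO sentences about (ℚ,<) has the same theorems as Π¹₁-CA₀. If set quantifiers range over a Turing ideal ℐ, the resulting theory of (ℚ,<) is the true one when ℐ ⊨ Π¹₁-CA₀, and is undecidable otherwise.

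**Theorem C.** Every MSO-definable relation on subsets of ℚ lies in some 𝒞ₙ. Conversely, every set in ⋃ₙ𝒞ₙ reduces continuously to such a relation.

The main new contribution is the upper bounds (§§4–6). The lower bounds (§7) overlap with [Pr] and are proved in full.

### Method

The key idea of [PPS] is to minimise the palette: an interval with the fewest colours is a shuffle. (They credit this proof to Kołodziejczyk.) They combine it with restriction to a single 𝒥-class.

We minimise palettes over *condensations* rather than intervals. This replaces the usual non-monotone transfinite condensation process by a finite induction on the size of the palette (§5). Working one 𝒥-class at a time then bounds the number of hyperjumps (§4).

## 2. Tools

Sections 2–6 take place in Π¹₁-CA₀. Finite objects may be nonstandard. Inductions are on arithmetical formulas with set parameters, unless called external.

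"β-model" means countable coded β-model. A *chain over X* is a sequence of β-models with X∈B₀∈B₁∈…∈Bₙ. We use these standard facts [Si, V.8 and VII.2; PY].

- A β-model satisfies ATR₀, hence open determinacy and Σ¹₁-choice.
- Σ¹₁ and Π¹₁ statements about members of a β-model B are arithmetical in B. Sets arithmetical in Bᵢ belong to Bᵢ₊₁.
- X belongs to a β-model arithmetical in HJ(X). Thus Π¹₁-CA₀ provides chains of each standard length, and Π¹₁-CA₀′ provides chains of every length.

A *word* is a map from a countable linear order to a finite set. It is a *shuffle* if its domain has the order type of ℚ and every letter that occurs is dense. We use two results from [PPS, KMPS].

- **Shuffle principle.** Every word on ℚ is a shuffle on some open interval.
- **Additive Ramsey theorem.** A colouring c of pairs from ℕ in a finite semigroup, with c(i,k)=c(i,j)c(j,k) for i<j<k, has an infinite homogeneous set. Such a set can be found arithmetically, uniformly in c.

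Let Γ be an operator on subsets of ℕ. A *derivation* of a is a well-founded labelled tree with root label a, in which each node's label belongs to Γ(X), where X is the set of its children's labels. The next lemma is a form of Spector's theorem on monotone induction.

**Lemma 1.** Let Γ be monotone, with "a∈Γ(X)" a Π¹₁ formula whose parameters lie in a β-model B. There is a set U, arithmetical in B, such that Γ(U)⊆U and every member of U has a derivation in B.

*Proof.* By the normal form theorem, there are trees Tₐ such that a∉Γ(Y) iff (Y,f) is a path through Tₐ for some f.

Consider the following game from a. Refuter builds a path (Y,f) through Tₐ, one step at a time. After each step, Prover either passes or restarts the game from some b already declared to be outside Y. Prover wins if Refuter gets stuck.

The game is open, so it is determined in B, and winning strategies in B really win. Let U be the set of a from which Prover wins.

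If a∉U, let Prover pass forever against Refuter's winning strategy. This produces Y with a∉Γ(Y). Refuter also wins from every b∉Y, so U⊆Y. Hence a∉Γ(U).

If a∈U, the start and restart positions consistent with Prover's strategy form a well-founded tree in B. Suppose a node has label b, its children have label set X, and b∉Γ(X). Refuter can then follow a path (X,f). Prover must eventually restart outside X, contrary to the definition of X. So the tree is a derivation. ∎

## 3. Evaluations

The algebraic framework is adapted from [Sh, CCP].

An *algebra* is a finite monoid M with operations s↦s^ω, s↦s^{ω*} and P↦P^η (for nonempty P⊆M). We require

(st)^ω = s(ts)^ω and (sⁿ)^ω = s^ω for n≥1,

together with the mirror identities for ω*. Nothing is required of η.

The *basic words* over M, and their *products*, are:

- a two-letter word s,t, with product st;
- the constant word s of type ω or ω*, with product s^ω or s^{ω*};
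- a shuffle with letter set P, with product P^η.

A *split*, or *condensation*, of a linear order is a partition into nonempty convex sets, called classes. We identify it with its equivalence relation.

An *evaluation* of w:L→M assigns a value V(C)∈M to every convex C⊆L, subject to these rules:

- V(∅)=1 and V({x})=w(x).
- If (Cᵢ) is a split of C and the word (V(Cᵢ)) is basic, then V(C) is its product. We call such a split *basic*.

**Coding.** An evaluation is determined by its *table* v(x,y)=V(]x,y[). To see this, pick x∈C and consider the part of C above x, if nonempty. If it has a last point y, its value is v(x,y)w(y). Otherwise the additive Ramsey theorem gives a cofinal sequence x<x₀<x₁<… such that all ]xᵢ,xⱼ] have the same idempotent value f. The value of the part is then v(x,x₀)w(x₀)f^ω. The part below x is symmetric.

We call this the *Ramsey decomposition* of C. With canonical choices it is arithmetical in C, w and v. It makes sense for any v satisfying v(x,z)=v(x,y)w(y)v(y,z).

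Formally, an evaluation is such a table v whose extension V obeys the rules and has table v. This is a Π¹₁ property. Evaluations restrict to convex subsets.

We often use the following observation.

**(T)** Suppose the classes of a split form a shuffle. A convex subset not contained in one class consists of part of a class, a shuffle of whole classes with the same letter set, and part of a class. Either outer part may be empty.

**Lemma 2.** Let V be an evaluation. Suppose an arithmetical family 𝒢 of convex sets contains ∅ and the singletons, and contains any set having a basic split into members of 𝒢. Then 𝒢 contains all convex sets.

*Proof.* For x≤y, put x∼y if ]a,b[∈𝒢 whenever x≤a<b≤y. This defines a condensation. By the Ramsey decomposition, every convex subset of a class is in 𝒢. Hence no two classes are adjacent.

If there were several classes, the shuffle principle would give an interval of classes whose values form a shuffle. By (T), all these classes would be ∼-equivalent. So there is at most one class. ∎

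Two evaluations V,V′ of one word give an evaluation (V,V′) in M×M. Lemma 2, applied to {C : V(C)=V′(C)}, shows that **evaluations are unique**.

Write π(w)=V(L) when the evaluation exists. For any split (Cᵢ) of L, the map D↦V(⋃_{i∈D}Cᵢ) evaluates the word (V(Cᵢ)). Therefore

π(w) = π((π(w|Cᵢ))ᵢ). (1)

Call M *total* if every word over M has an evaluation.

## 4. Where evaluations lie

**Proposition 3.** Let B₀∈…∈B_{2|M|} be a chain over w:L→M. If w has an evaluation, its table belongs to B_{2|M|}.

*Proof.* We use induction on 𝒥-classes, as in the definability proof in [Bo]. Two elements are 𝒥-equivalent if each is a factor of the other. We need two elementary facts about idempotents e,f in a 𝒥-class J of a finite monoid [PP]:

- f=pq and e=qp for some p,q;
- eMe∩J is a group with identity e.

Choose ∅=E₀⊂…⊂Eₘ=M such that each Eᵢ is closed under factors and each Eᵢ₊₁∖Eᵢ is a 𝒥-class. Let v be the table, and let vᵢ be its restriction to the pairs with value in Eᵢ. We show that vᵢ∈B₂ᵢ. This is trivial for i=0.

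Assume it for i, and put B=B₂ᵢ and J=Eᵢ₊₁∖Eᵢ. It suffices to prove:

(∗) If v(x,y)∈Eᵢ₊₁, then the table on I=]x,y[ is arithmetical in B.

Indeed, uniqueness then shows that vᵢ₊₁(x,y)=s iff s∈Eᵢ₊₁ and B₂ᵢ₊₁ contains an evaluation of w on ]x,y[ with value s. Hence vᵢ₊₁∈B₂ᵢ₊₂.

Fix such an I. All its convex subsets have values in Eᵢ₊₁. For a≤b in I, put (a,b)∈Γ(X) if one of the following holds:

1. a=b, or vᵢ(a,b) is defined;
2. [a,b]⊆[a′,b′] for some (a′,b′)∈X;
3. every z∈[a,b] satisfies (a,z)∈X or (z,b)∈X.

Take U from Lemma 1. Since Γ(U)⊆U, the set U defines a condensation of I with no adjacent classes.

*Values within a class.* For (a,b)∈U, we compute the table on [a,b] by recursion along a derivation in B. In case 1, read it from vᵢ. In case 2, restrict a child's table.

In case 3, let A be the union of the child intervals [a,z] with z≤b. The children supply the tables on A and on [a,b]∖A. Each remaining entry is the product of two values obtained by Ramsey decomposition.

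This is an arithmetical transfinite recursion, so its result belongs to B. It agrees with v by induction along the derivation. By uniqueness, the table within classes is therefore arithmetical in B. So, uniformly, are the values of initial and final parts of classes.

*Values across classes.* Suppose there are several classes. Every convex set meeting two classes has value in J, by clause 1.

The shuffle principle gives a shuffle of classes, with some value e∈J. Cutting it at irrational cuts of the quotient shows that e=ee=e^ω=e^{ω*}.

Let C be any nonempty convex union of classes with no first or last class. We claim that g=V(C) equals e.

The additive Ramsey theorem, applied to a cofinal sequence of points in distinct classes, gives g=sf^ω with f∈J idempotent. Write f=pq and e=qp. Then f^ω=pe^ω=pe, so g∈Me. Symmetrically g∈eM.

Thus g lies in the finite group eMe∩J, and gⁿ=e for some n≥1. It follows that g^ω=e^ω=e, and

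g = ge = g·g^ω = g^ω = e.

So for a<b in different classes, v(a,b)=s·e·t. Here s is the value of a's class above a, and t is the value of b's class below b. This proves (∗). ∎

## 5. Minimising palettes of condensations

A *decomposition tree* for an evaluated word on L is a well-founded tree of convex sets. Its root is L, its leaves are singletons, and the children of every other node form a basic split of that node.

**Proposition 4.** Let B₀∈B₁∈B₂ be a chain over a nonempty word and its evaluation V. Then B₂ contains a decomposition tree.

*Proof.* Consider the monotone operator on indices of convex sets in B₁ that generates the singletons, and generates a set from the classes of any basic split of it lying in B₁. Apply Lemma 1 in B₂. Call the sets so obtained, and ∅, *good*.

A derivation of a good set can be pruned arithmetically to a decomposition tree, by choosing one witnessing split at each node. So it suffices to show that L is good.

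Call a convex set *fine* if all its convex subsets in B₁ are good. We have three closure properties.

- **(F1)** A convex set is fine if all its closed intervals are fine. This follows from the Ramsey decomposition.
- **(F2)** A convex union of finitely many fine sets from B₁ is fine.
- **(F3)** A shuffle of fine classes is fine, provided the split is in B₁. This follows from (T).

The *palette* of a condensation is the set of values of all nonempty convex unions of its classes. Coarsening a condensation can only shrink its palette.

**Claim.** If a convex set C has a condensation ∼ in B₀ whose classes are fine, then C is fine.

Applying the Claim to equality on L proves the proposition.

We prove the Claim by induction on the size of the palette T. This induction is arithmetical: C and ∼ range over B₀, and membership in the palette is Σ¹₁. If T is empty, so is C. Assume T is nonempty.

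For a set X of pairs a≤b from C, let ∼_X be the least condensation containing ∼ and X. We note:

(†) If X∈B₁ and [a,b] is fine for all (a,b)∈X, then all ∼_X-classes are fine.

Indeed, each closed interval of such a class is covered by a finite chain of overlapping fine closed intervals. Now apply (F2) and (F1).

Put (a,b)∈Γ(X) if some t∈T is *not* the value of any nonempty convex union of ∼_X-classes contained in ]a,b[. This operator is monotone and Π¹₁. Lemma 1, applied in B₀, gives U∈B₁.

*Step 1: [a,b] is fine for every (a,b)∈U.*

Use induction along a derivation in B₀. At a node labelled (a,b), the set X of children's labels is in B₀. The ∼_X-classes are fine by (†). If a∼_X b, we are done.

Otherwise, consider the classes strictly between those of a and b. They form a condensation in B₀ whose palette is a proper subset of T. Their union is fine by the induction on palettes. So [a,b] is fine by (F2).

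From now on, "class" means ∼_U-class. All classes are fine by (†). Since Γ(U)⊆U, we also have:

(‡) Strictly between any two classes, every t∈T is the value of a nonempty convex union of classes.

By (F1) and (F2), it remains to show that the union K of the classes strictly between two given classes is fine. By (‡), these classes have the order type of ℚ.

*Step 2: fine pieces of every value.*

Fix classes A<A′ in K and t∈T. The shuffle principle gives a shuffle of classes on an open interval strictly between A and A′. It is fine by (F3). By (‡), it contains a nonempty convex union D of classes with value t.

If D has no last class, shorten it so that it ends at an irrational cut of the quotient. Do likewise on the left. By (T), its value is unchanged. Now no class outside D is adjacent to D.

The required properties of D are arithmetical: it has value t, lies in such a shuffle, and has no adjacent class. Since B₁ is a β-model satisfying Σ¹₁-choice, it contains a family of such fine sets D(A,A′,t).

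*Step 3: one shuffle covering K.*

We choose disjoint pieces of K in stages, finitely many at each stage. We maintain that before, between and after the chosen pieces, the uncovered classes form nonempty zones without endpoints.

At stage n, first make the n-th class a piece if it is still uncovered. Then insert into each zone, one after another, a piece D(A,A′,t) for every t∈T. Both operations preserve the invariant.

The pieces form a split of K. It is arithmetical in data from B₁, so it belongs to B₁. Every piece is fine and has value in T. Every value in T occurs between any two pieces, and there is no first or last piece. The split is therefore a shuffle, and K is fine by (F3). ∎

## 6. Projection and the upper bounds

Let M be total, and let N be the set of nonempty subsets of M. A *selection* from a word w over N is a word u on the same domain with u(x)∈w(x) for all x. The operations on N come from the power-set construction of [Sh, CCP].

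**Lemma 5.** One can compute from M an algebra structure on N in which the product of each basic word is the set of values of its selections. A selection with any prescribed value in that product can be found uniformly arithmetically.

*Proof.* Use the elementwise binary product, with identity {1}. Put

X^ω = {st^ω : s,t in the subsemigroup generated by X},

and define X^{ω*} symmetrically. The additive Ramsey theorem shows that every selection has such a value, and ultimately periodic selections realise them all. The algebra identities follow by regrouping, using (1).

For nonempty 𝒫⊆N, put A=⋃𝒫 and A¹=A∪{1}. Define 𝒫^η to be the least R⊆M such that:

1. RA¹R⊆R;
2. s^ω∈R for s∈RA¹, and s^{ω*}∈R for s∈A¹R;
3. P^η∈R whenever P⊆A∪A¹RA¹ and P either meets A¹RA¹ or meets every member of 𝒫.

Call a word over A *rich* if it has the order type of ℚ and, for each X∈𝒫, the positions with letter in X are dense. We show that R is exactly the set of values of rich words.

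Each r∈R is generated by a finite term. Read the term as a construction of a word by concatenations, powers and shuffles. Read factors from A¹ as optional letters, and in rule 3 use a single letter only for elements outside A¹RA¹. This gives a computable rich word. It has an evaluation by totality, and its value is r by induction on subterms.

Conversely, take a rich word with evaluation V. Write C° for C without its endpoints. Apply Lemma 2 to the sets C such that |C|≤1 or V(C°)∈R. We check the basic splits.

- In a binary split, if one class is a singleton, C° is the interior of the other. Otherwise the two interiors are separated by at most one point, and rule 1 applies.
- In an ω-split, first group the classes in pairs. Then C° is an ω-sum of sets with values in RA¹. The additive Ramsey theorem and rules 1 and 2 apply. The ω* case is symmetric.
- In a shuffle, rule 3 applies. If all classes are singletons, richness ensures that P meets every member of 𝒫.

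So the word has value in R.

Finally, let w be a shuffle with letter set 𝒫. Every selection from w is rich. Conversely, given a rich word u, back-and-forth yields an order isomorphism j with u(j(x))∈w(x) for all x. Thus u∘j is a selection with the same value as u. ∎

For a word w over N and a convex set C, let S(C) be the collection of values of selections from w|C. We do not assume in advance that this collection exists as a set.

**Proposition 6.** If w:L→N has an evaluation V, then V(L)=S(L). If B₀∈B₁∈B₂ is a chain over w and V, every element of V(L) is the value of a selection in B₂.

*Proof.* Let V′ evaluate a selection. Apply Lemma 2 to the evaluation (V′,V) and the family {C : V′(C)∈V(C)}. Lemma 5 gives the required closure. Hence S(L)⊆V(L).

Conversely, let s∈V(L), where we may assume L≠∅. Proposition 4 gives a decomposition tree in B₂. Label its root s. Whenever a node C has a label in V(C), use Lemma 5 to label its children Cᵢ by elements of V(Cᵢ), forming a word whose value is that label.

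Every point of L lies in a leaf, by well-foundedness. The leaf labels therefore form a selection u∈B₂. It has an evaluation because M is total. By (1) and induction along the tree, the value of u on each node is that node's label. So π(u)=s. ∎

**Proposition 7.** Let n=2|N|+2. If there is a chain B₀∈…∈Bₙ over w:L→N, then w has an evaluation.

*Proof.* Lemma 5 and (1) give the following gluing rule.

**(G)** Let (Cᵢ) split C. Suppose that (S(Cᵢ)) is a basic word, and that one sequence of selections realises all elements of all S(Cᵢ). Then S(C) is the product of that word. Selections realising its elements are uniformly arithmetical in these data and their values.

The values of any sequence of selections do form a set, since we can evaluate their concatenation in M.

Say that a sequence of selections *supplies* a convex set K if it realises every element of S(]x,y[), for all x<y in K. In that case the table of S on K exists.

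Applying (G) to Ramsey decompositions then gives S(C), with realising selections, uniformly arithmetically for all convex C⊆K. We can therefore apply (G) to every basic split within K. Thus **S is an evaluation on every supplied set**.

Call K *local* if w has an evaluation on each closed interval of K. By Propositions 3 and 6, the selections belonging to Bₙ form a single sequence that supplies every local set. So local sets have evaluations, with uniformly arithmetical values and realising selections.

Suppose K splits into two local sets, or into local sets whose S-values form a shuffle. By (T) and (G), we obtain realising selections uniformly for all ]x,y[ with x<y in K. So K is supplied and has an evaluation.

For x≤y, put x∼y if w has an evaluation on [x,y]. By Proposition 3, this relation is arithmetical in Bₙ, so it exists. By the preceding paragraph it defines a condensation with no adjacent classes and no interval of classes forming a shuffle. The shuffle principle leaves at most one class. Hence L is local and has an evaluation. ∎

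Thus Π¹₁-CA₀′ proves that N is total whenever M is. For each standard M, Π¹₁-CA₀ proves this implication.

### The algorithm

Regard a tuple X̄ of k subsets of ℚ as a word over {0,1}ᵏ. For each prenex formula φ(X̄) we compute a total algebra M, a map h:{0,1}ᵏ→M and a set F⊆M such that

φ(X̄) ⇔ π(h∘X̄)∈F. (2)

*Quantifier-free formulas.* Let the type of a word be its set of subsequences of length at most two. Types form a finite monoid, and they determine all atoms. Put s^ω=s^{ω*}=ss and P^η=(∏P)². This is an algebra, and assigning to each convex set its type is an evaluation.

*Negation.* Complement F.

*A block ∃Ȳ.* Pass from M to N, and put

h′(a)={h(a,b) : b a tuple of bits for Ȳ}, F′={Z∈N : Z∩F≠∅}.

The selections from h′∘X̄ are exactly the words h∘(X̄,Ȳ). So Propositions 6 and 7 preserve totality and (2).

For a sentence, the word is constant, with some letter s. The sentence is true iff {s}^η∈F, which is a finite computation.

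**Upper bound in Theorem A.** By external induction on d, Π¹₁-CA₀′ proves this algorithm correct for all sentences with at most d blocks.

**Upper bound in Theorem B.** For a standard sentence, all the algebras are standard. So Π¹₁-CA₀ proves (2) and verifies the computation. It therefore proves every true MSO sentence, and all its ω-models have the true theory.

**Upper bound in Theorem C.** Fix φ. By Proposition 3, there is m such that the table of h∘X̄ is always computable from HJᵐ(X̄). Thus φ(X̄) holds iff some program with this oracle computes an evaluation with value in F. This condition is uniformly Π¹₁ in HJᵐ(X̄). So it is the negation of a fixed bit of HJᵐ⁺¹(X̄).

Now e∈HJ(Y) iff a certain computable tree has a path (χ,f) with χ the characteristic function of Y. Hence:

**(H)** Each bit of HJ(Y) is obtained, uniformly, by the Suslin operation from constants, bits of Y and their negations.

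By induction, each bit of HJⁿ defines a set in 𝒞ₙ. So φ defines a set in 𝒞ₘ₊₁.

## 7. The lower bounds

Work in RCA₀+Dec_d. A conjunction ⋀ᵢθ(X̄ᵢ) of instances of a fixed formula can be written as

∀Ū (⋁ᵢ Ū=X̄ᵢ → θ(Ū)).

Written this way, each family of sentences below has a bounded number of quantifier blocks. Take d above these finitely many bounds. Truth within each family is then computable, so we may use induction on it. This use of decidability comes from [KM, KMPS].

### 7.1. Bounded comprehension

Let θ(P) be either "P is cofinal" or "P is well-ordered". Let θ′(x,K,P) say that θ holds of P within the interval {y>x : ]x,y]∩K=∅}. Consider the sentences

∀K,P ∀x₁…xₖ ∃Z ⋀ᵢ (xᵢ∈Z ↔ θ′(xᵢ,K,P)).

The case k=0 is trivial, and each sentence implies the next by changing one point of Z. So all are true.

Given subsets P₀,P₁,… of ℚ, take K=ℕ and place a copy of Pᵢ in ]i,i+1[. It follows that every finite initial segment of

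H={i : θ(Pᵢ)}

exists. Every Π⁰₂ condition says that a set Pᵢ⊆ℕ, uniformly computable in the parameters, is cofinal. So we have bounded Π⁰₂-comprehension, and hence Σ⁰₂-induction.

### 7.2. Full comprehension

**Lemma 8.** The set H exists.

*Proof.* Suppose not. We first define boundedness in MSO, and then contradict decidability. Comparing weights by their bounded subsequences is an idea from [BPT].

*Boundedness.* Let f:ℕ→ℕ. Put f(m) markers in ]m,m+1[, and follow the i-th marker by a copy of Pᵢ, for i<f(m). Let K consist of ℕ and the markers, and let P be the union of the copies. For Y⊆ℕ, consider the MSO condition:

> There is Z such that x∈Z ↔ θ′(x,K,P) for every marker x in an interval ]m,m+1[ with m∈Y.

If f is bounded on Y, such a Z exists by §7.1. If f is unbounded on Y, then Z, Y and f would compute H. So one fixed formula, with parameters, expresses "f is bounded on Y".

*Coding a finite structure.* Let 𝔄 be a structure on {0,…,k} in a fixed finite signature of binary relations. Divide ℕ into consecutive blocks of cells, all with the same layout:

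- k+1 *vertex cells*, named 0,…,k;
- for each relation R and each (i,j)∈R, two consecutive cells named i and j.

A fixed number of set parameters marks the block starts, the vertex cells, and the first cells of the R-pairs for each R.

Enumerate ℕᵏ⁺¹ as t₀,t₁,…. Let f give weight tₙ(i) to every cell named i in block n.

A *transversal* contains one cell from each block, and so names a sequence a∈{0,…,k}^ℕ. We identify sequences with transversals of vertex cells. Write a≈b if the sequences tₙ(aₙ) and tₙ(bₙ) are bounded on the same sets of indices. This relation is MSO-definable on arbitrary transversals.

Call Y⊆ℕ *null* if there are a≈b with aₙ≠bₙ for all n∈Y. This is a definable property of the corresponding union of blocks. Null sets are closed under subsets. They are also closed under binary unions: use the witnesses for the first set on that set, and the other witnesses elsewhere.

We claim that ℕ is not null. Suppose a≈b and aₙ≠bₙ for all n. For every c there is c′>c such that, for all n,

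min(tₙ(aₙ),tₙ(bₙ))≤c ⇒ max(tₙ(aₙ),tₙ(bₙ))<c′.

By Σ⁰₂-induction, choose c₀<…<cₖ so that each consecutive pair has this property. Take n with tₙ=(c₀,…,cₖ). The two weights are cᵢ and cⱼ for some i<j. Then cⱼ<cᵢ₊₁, which is impossible.

For each relation R, let R̃(a,b) mean that {n : (aₙ,bₙ)∉R} is null. This too is MSO-definable. It holds iff there are

- a choice of one R-pair in each block, naming sequences u and u′, and
- vertex transversals a′≈u and b′≈u′ that differ from a and b, respectively, only on null sets.

Thus fixed formulas, with suitable parameters, define a reduced power of any such 𝔄 modulo a proper ideal.

*Undecidability.* Fix a deterministic two-counter machine for which the configurations leading to acceptance and those leading to rejection are computably inseparable. The usual construction works in RCA₀.

Use relations Zero, Succ, and R_q for each state q, coding Zero as a diagonal binary relation. Let Ξ be the following finite set of axioms:

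- ∀x∃y Succ(x,y);
- R_reject is empty;
- R_q(x,y)∧Succ(x,x′)→R_r(x′,y), if q increments the first counter and goes to r;
- R_q(x,y)∧Zero(x)→R_r(x,y) and R_q(x′,y)∧Succ(x,x′)→R_s(x,y), if q goes to r when that counter is zero, and otherwise decrements it and goes to s;
- the corresponding axioms for the second counter.

For a configuration γ=(q,m,n), let Φ_γ be the following MSO sentence. There are parameters for which the defined relations satisfy Ξ, and there are Succ-chains x₀,…,xₘ and y₀,…,yₙ, starting in Zero, with R_q(xₘ,yₙ).

Whatever the parameters are, Ξ ensures that Φ_γ implies Φ_γ′ when γ′ is the next configuration. It also ensures that Φ_γ is false for rejecting γ. By induction, Φ_γ is false whenever γ leads to rejection.

Suppose γ leads to acceptance. Choose k above all counter values in the run. On {0,…,k}, let Zero hold of 0, let Succ be the graph of i↦min(i+1,k), and let each R_q list the counter values at visits to q. This structure satisfies Ξ. Since the axioms are Horn, so does its reduced power. Constant sequences provide the chains, so Φ_γ is true.

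The computable set {γ : Φ_γ} now separates the two inseparable sets, a contradiction. ∎

Lemma 8 for "cofinal" gives ACA₀. Embedding Kleene–Brouwer orders in ℚ and applying it to "well-ordered" then gives Π¹₁-CA₀.

### 7.3. Iterated hyperjumps

Let Step(Z,Λ,Z′) say that Z′ is the set of x∈Λ for which

{y∈Z : x<y and ]x,y]∩Λ=∅}

is well-ordered. Let ψₙ be the sentence

∀Z₀,Λ₁,…,Λₙ ∃Z₁,…,Zₙ ⋀_{h<n} Step(Z_h,Λ_{h+1},Z_{h+1}).

The sentence ψ₀ is trivial, and Π¹₁-CA₀ gives ψₙ→ψₙ₊₁. By Dec_d, all ψₙ hold.

These sentences evaluate circuits of the following kind. There are finitely many levels, each with countably many gates. Truth values at level 0 are given. A gate at level h+1 has a countable linear order of wires, each attached to a gate at level h. It is true iff its true wires are well-ordered.

To code such a circuit, unfold each gate into a tree. Order each tree lexicographically, with every node before its descendants. Concatenate the trees in order of nondecreasing height, and embed the result in ℚ. Let Λ_h be the nodes at level h, and let Z₀ be the true nodes at level 0.

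The children of x∈Λ_{h+1} are exactly the y∈Λ_h with x<y and ]x,y]∩Λ_{h+1}=∅. So ψₙ supplies the truth values of all nodes. Copies of one gate agree, by induction on the level.

Two kinds of gate suffice for our purposes.

- Attach a descending ω-sequence of wires to each of countably many inputs. The gate is true iff all inputs are false. In particular, we have negation.
- Given bits b_s for s∈ℕ^{<ℕ}, order the wires by the Kleene–Brouwer order, and let wire s carry ⋀_{t⊆s}b_t. The gate computes the negation of the Suslin operation.

Suppose some bits and their negations are available at level h. Negation gates make them available at every higher level. The negation of a Suslin operation on them is then available at levels h+2 and h+3. Hence both the operation and its negation are available at level h+3.

By (H), a computable circuit of height 3n computes HJ(X),…,HJⁿ(X) from constants, the bits of X and their negations. This proves Π¹₁-CA₀′ and completes **Theorem A**. ∎

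### 7.4. Completing Theorems B and C

For the two choices of θ, take the true sentence

∀K,P ∃Z ∀x∈K (x∈Z ↔ θ′(x,K,P)).

Over RCA₀ these sentences give the sets H directly, and hence imply Π¹₁-CA₀. If the theory over a Turing ideal ℐ is decidable, then ℐ satisfies RCA₀+Dec_d, and hence Π¹₁-CA₀. This completes **Theorem B**. ∎

By §7.3, membership in any set in 𝒞ₙ is computed by a gate of a circuit of height 3n with clopen inputs. In its coding in ℚ, only Z₀ depends on the input, and it does so continuously. An MSO formula states that there are Z₁,…,Z₃ₙ satisfying the Step conditions and making the designated node true. This is the required reduction, and completes **Theorem C**. ∎
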